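\documentclass{amsart}
\usepackage{a4wide,amssymb,amsmath,enumerate,esint}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\Pu}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[A short proof of the Wiener criterion]{A short proof of the Wiener criterion for fully nonlinear elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of K.-A.~Lee and S.-C.~Lee that a boundary point is regular for a homogeneous, uniformly elliptic operator if the Wiener integrals of the operator and of its dual diverge. We also prove the converse for every such operator, removing their assumptions on concavity and on the scaling exponent. Both directions follow from one estimate for capacity potentials, obtained from the weak Harnack inequality and the local maximum principle.
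\end{abstract}

\maketitle

\section{Introduction}

Consider the Dirichlet problem
\begin{align*}
\left\{\begin{array}{ll}
F(D^2u)=0 & \text{in $\Omega$},\\
u=f & \text{on $\partial\Omega$},
\end{array}\right.
\end{align*}
where $\Omega\subset\R^n$ is a bounded open set, $f$ is continuous and $F$ is elliptic. Perron's method offers two candidates for a solution, the upper and lower Perron solutions $\overline H_f$ and $\underline H_f$. A point $x_0\in\partial\Omega$ is called \textit{regular} if both tend to $f(x_0)$ at $x_0$, for every $f\in C(\partial\Omega)$. The problem is to recognize the regular points from the size of the complement of $\Omega$.

For the Laplacian this was done by Wiener \cite{Wie24}: $x_0$ is regular exactly when the normalized capacities of $\overline{B_t(x_0)}\setminus\Omega$ have a divergent integral with respect to $\dd t/t$ near $t=0$. Littman, Stampacchia and Weinberger \cite{LSW63} extended the test to linear operators in divergence form. For the $p$-Laplacian, sufficiency is due to Maz'ya \cite{Maz70}, and necessity to Lindqvist and Martio \cite{LM85} for $p>n-1$ and to Kilpel\"ainen and Mal\'y \cite{KM94} in general.

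In non-divergence form the regular points depend on the operator \cite{Mil70}, so the capacity must depend on it too. Bauman \cite{Bau85} obtained a Wiener test for linear equations with continuous coefficients, and Labutin \cite{Lab02a} obtained one for $k$-Hessian equations. Lee and Lee \cite{LL23} treated operators $F$ on the symmetric matrices $\mathcal S^n$ with the following properties, which we assume from now on.
\begin{enumerate}[(F1)]
\item There are $0<\lambda\le\Lambda$ with $\lambda\|N\|\le F(M+N)-F(M)\le\Lambda\|N\|$ for all $M,N\in\mathcal S^n$, $N\ge0$.
\item $F(tM)=tF(M)$ for all $M\in\mathcal S^n$ and $t>0$.
\end{enumerate}
The \textit{dual operator} $\widetilde F(M):=-F(-M)$ has the same properties. Following \cite{Bau85,Lab02b}, they define the capacity $\capa_F$ as the value of a potential at a reference point; see Definition~\ref{def:cap}. Their main result \cite[Theorem 1.2]{LL23} is the first theorem that we prove.

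\begin{theorem}[Sufficiency]\label{thm:suff}
Let $x_0\in\partial\Omega$. If
\begin{align}\label{eq:wiener}
\int_0^1\capa_G\big(\overline{B_t(x_0)}\setminus\Omega,\,B_{2t}(x_0)\big)\frac{\dd t}{t}=\infty
\qquad\text{for both $G=F$ and $G=\widetilde F$},
\end{align}
then $x_0$ is regular.
\end{theorem}

Their second result \cite[Theorem 1.3]{LL23} is a partial converse: the integral for $F$ diverges at a regular point, provided that $F$ is concave and $\alpha^*(F)<1$. Here $\alpha^*(F)$ is the scaling exponent of the fundamental solution \cite{ASS11}, which equals $n-2$ for the Laplacian. Our argument needs neither assumption.

\begin{theorem}[Necessity]\label{thm:nec}
If $x_0\in\partial\Omega$ is regular, then \eqref{eq:wiener} holds.
\end{theorem}

To describe the proof, let $u_t$ be the capacity potential of $\overline{B_t(x_0)}\setminus\Omega$ in $B_{2t}(x_0)$, and let $\varphi(t)$ be the corresponding capacity. We show that
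\begin{align}\label{eq:two}
c\,\varphi(t)\,(1-u_{t/2})\le u_t-u_{t/2}\le C\varphi(t)\quad\text{in $B_{t/4}(x_0)$}.
\end{align}
Iterating the left inequality gives Theorem~\ref{thm:suff}, and summing the right one gives Theorem~\ref{thm:nec}. Both come from Lemma~\ref{lem:key}, which bounds any Pucci subsolution lying below a capacity potential. For the left inequality, the subsolution is $u_t$ itself, away from the obstacle. For the right one, it is essentially $(u_t-u_{t/2})^+$. This is a subsolution \textit{across} $\partial\Omega$, because the two obstacles coincide near $x_0$.

The proof of sufficiency in \cite{LL23} passes through homogeneous solutions, the capacities of balls and of level sets, a comparison of capacities in different balls, and a sequence of auxiliary balayages. Necessity there uses, in addition, a spherical symmetrization estimate. All of these steps are avoided here. We take no result from \cite{LL23}, and rely only on the standard facts about viscosity solutions stated in Section~\ref{sec:perron}.

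Several ingredients are classical. The multiplicative iteration in Lemma~\ref{lem:decay} goes back to Wiener and Maz'ya. It is used in \cite{HKM93,LL23}, and our version is close to Lemma~2.2 in Kim's short proof for the Laplacian \cite{Kim26}, which relies on the Green function for both directions. The weak Harnack inequality was applied to sufficiency in divergence form by Gariepy and Ziemer \cite{GZ77}. Lemma~\ref{lem:key} is the usual derivation of the Harnack inequality from its two halves \cite{Tru80,CC95}, applied to two different functions. Avelin and Parviainen \cite{AP26} also prove necessity, for the $p$-parabolic equation, by summing the increments of a potential as pieces are added to the obstacle. To our knowledge, the right inequality in \eqref{eq:two} and Theorem~\ref{thm:nec} are new for operators satisfying only (F1) and (F2).

\medskip
\noindent\textbf{Outline.} Section~\ref{sec:perron} recalls the standard tools and the Perron solutions. Section~\ref{sec:cap} introduces the capacity and proves the key estimate. Theorems~\ref{thm:suff} and~\ref{thm:nec} are proved in Sections~\ref{sec:suff} and~\ref{sec:nec}, which are independent of each other.

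\section{Viscosity solutions and Perron's method}\label{sec:perron}

We translate $x_0$ to the origin and write $B_r=B_r(0)$. The positive constants $c$, $C$ and $p$ depend only on $n$, $\lambda$ and $\Lambda$.

\subsection{Standard tools}
A lower semicontinuous function $v$ is an \textit{$F$-supersolution} if $F(D^2\zeta(x))\le0$ whenever $\zeta\in C^2$ and $v-\zeta$ has a local minimum at $x$. A function $w$ is an \textit{$F$-subsolution} if $-w$ is an $\widetilde F$-supersolution. An \textit{$F$-solution} is a function that is both. These notions are local. They are preserved by $v\mapsto av+b$ for $a\geq0$, and the minimum of two supersolutions is a supersolution.

Let $\Pu^{\pm}$ be the Pucci operators with constants $\lambda/n$ and $\Lambda$, that is, the supremum and infimum of $\operatorname{tr}(AM)$ over $(\lambda/n)I\le A\le\Lambda I$. Then $\Pu^-\le F\le\Pu^+$. We will use the following observation for each of $F$, $\widetilde F$ and $\Pu^+$:
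\begin{equation}\label{eq:zero}
\text{a continuous function $w\ge0$ that is a subsolution in $\{w>0\}$ is a subsolution.}
\end{equation}
Indeed, a test function touching $w$ from above at a zero of $w$ has a local minimum there, so its Hessian is nonnegative.

\begin{theorem}[Comparison and solvability; \cite{IL90,CIL92,CKLS99}]\label{thm:comp}
Let $D$ be a bounded open set.
\begin{enumerate}[(i)]
\item Let $w$ be a bounded $F$-subsolution and $v$ a bounded $F$-supersolution in $D$. If $\limsup_{y\to x}w(y)\le\liminf_{y\to x}v(y)$ for every $x\in\partial D$, then $w\le v$ in $D$.
\item If $D$ satisfies a uniform exterior ball condition, then every $g\in C(\partial D)$ extends to a unique $h\in C(\overline D)$ that is an $F$-solution in $D$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Interior theory; \cite{KS80,Tru80,CC95}]\label{thm:int}
All functions in this statement are continuous.
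\begin{enumerate}[(i)]
\item A pointwise limit of uniformly bounded $F$-solutions is an $F$-solution.
\item If $w$ is an $F$-subsolution and $v$ is an $F$-supersolution, then $w-v$ is a $\Pu^+$-subsolution.
\item (Weak Harnack inequality) There is $p>0$ such that every $\Pu^-$-supersolution $v\ge0$ in $B_{2r}$ satisfies
\[
\Big(\fint_{B_{7r/4}}v^p\Big)^{1/p}\le C\inf_{B_{7r/4}}v.
\]
\item (Local maximum principle) With the same $p$, every $\Pu^+$-subsolution $w$ in $B_r(z)$ satisfies
\[
w(z)\le C\Big(\fint_{B_r(z)}(w^+)^p\Big)^{1/p}.
\]
\end{enumerate}
\end{theorem}

In \cite{CC95}, part (i) is contained in Propositions~2.9 and~4.10, and part (ii) is Theorem~5.3. Parts (iii) and (iv) are the two parts of Theorem~4.8, after scaling and the usual covering by small balls. The local maximum principle holds for every positive exponent, which allows us to use the same $p$ in both.

\subsection{Perron solutions}
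For $f\in C(\partial\Omega)$, the \textit{upper class} $\mathcal U_f$ is the set of bounded $F$-supersolutions $v$ in $\Omega$ with $\liminf_{y\to x}v(y)\ge f(x)$ for all $x\in\partial\Omega$. The \textit{lower class} $\mathcal L_f$ is the set of bounded $F$-subsolutions $w$ in $\Omega$ with $\limsup_{y\to x}w(y)\le f(x)$ for all $x\in\partial\Omega$. Put $\overline H_f:=\inf\mathcal U_f$ and $\underline H_f:=\sup\mathcal L_f$. Comparison and the definition of $\widetilde F$ give
\begin{align}\label{eq:dual}
\underline H_f\le\overline H_f,\qquad \overline H{}^{F}_f=-\underline H{}^{\widetilde F}_{-f}.
\end{align}
In particular, $F$ and $\widetilde F$ have the same regular points.

\begin{remark}
In \cite{LL23}, the upper class and the capacity are defined with $F$-superharmonic functions. These are lower semicontinuous functions that lie above an $F$-solution in a relatively compact open subset whenever they do so on its boundary. The resulting infima are the same as ours. Truncation by a constant reduces matters to bounded functions, and a bounded supersolution is superharmonic by Theorem~\ref{thm:comp}(i). Conversely, suppose that $\zeta$ touches a superharmonic $v$ from below at $x$ and $F(D^2\zeta(x))>0$. For small $\eta,r>0$, the function $\zeta+\eta(r^2-|\cdot-x|^2)$ is a subsolution in $B_r(x)$. The solution $h$ in $B_r(x)$ with boundary values $\zeta$ then satisfies $\zeta(x)+\eta r^2\le h(x)\le v(x)=\zeta(x)$, a contradiction. The lower class is handled by duality.
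\end{remark}

\section{Capacity and capacity potentials}\label{sec:cap}

\subsection{The capacity potential}
\begin{definition}[Capacity; \cite{LL23}]\label{def:cap}
Let $K\subset\overline{B_r}$ be compact and nonempty. A function $v$ is \textit{admissible} for $(K,B_{2r})$ if it is a bounded, nonnegative $F$-supersolution in $B_{2r}$ with $v\ge1$ on $K$. The pointwise infimum $u$ of the admissible functions is the \textit{capacity potential} of $K$ in $B_{2r}$, and
\[
\capa_F(K,B_{2r}):=u\big(\tfrac32re_1\big).
\]
\end{definition}

Clearly $0\le u\le1$, and $u=1$ on $K$. We do not regularize $u$. Instead we approximate it by continuous functions. For $0<\delta<r$, let $K^\delta:=\{x:\operatorname{dist}(x,K)\le\delta\}$. This is a union of closed balls of radius $\delta$, so Theorem~\ref{thm:comp}(ii) applies to $B_{2r}\setminus K^\delta$. It provides $u^\delta\in C(\overline{B_{2r}})$ with
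\[
F(D^2u^\delta)=0\ \text{ in $B_{2r}\setminus K^\delta$},\qquad u^\delta=1\ \text{ on $K^\delta$},\qquad u^\delta=0\ \text{ on $\partial B_{2r}$}.
\]

\begin{lemma}\label{lem:pot}
Each $u^\delta$ is admissible, and $u^\delta\to u$ pointwise as $\delta\to0$. Consequently, $u$ is an $F$-solution in $B_{2r}\setminus K$ and tends to $0$ at $\partial B_{2r}$.
\end{lemma}

\begin{proof}
By comparison, $0\le u^\delta\le1$. Applying \eqref{eq:zero} to $1-u^\delta$ and $\widetilde F$ shows that $u^\delta$ is admissible, so $u\le u^\delta$. If $v$ is admissible and $\varepsilon>0$, the open set $\{v+\varepsilon>1\}$ contains $K^\delta$ for all small $\delta$. For these $\delta$, comparison in $B_{2r}\setminus K^\delta$ gives $u^\delta\le v+\varepsilon$. Hence $u^\delta\to u$. The last assertion follows from Theorem~\ref{thm:int}(i) and $0\le u\le u^\delta$.
\end{proof}

\begin{lemma}[The key estimate]\label{lem:key}
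Let $u$ be the capacity potential of $K$ in $B_{2r}$, and let $|z|\le3r/2$. If $w$ is a continuous $\Pu^+$-subsolution in $B_{r/4}(z)$ and $w\le u$ there, then
\[
w(z)\le C\inf_{B_{7r/4}}u\le C\capa_F(K,B_{2r}).
\]
\end{lemma}

\begin{proof}
We have $w^+\le u^\delta$ in $B_{r/4}(z)\subset B_{7r/4}$, and $u^\delta$ is a continuous, nonnegative $\Pu^-$-supersolution in $B_{2r}$. By Theorem~\ref{thm:int}(iv) and (iii),
\[
w(z)\le C\Big(\fint_{B_{r/4}(z)}(w^+)^p\Big)^{1/p}\le C\Big(\fint_{B_{7r/4}}(u^\delta)^p\Big)^{1/p}\le C\inf_{B_{7r/4}}u^\delta.
\]
Taking the infimum over $\delta$ gives the first inequality. The second holds because $\frac32re_1\in B_{7r/4}$.
\end{proof}

\subsection{The Wiener integral}
For $t>0$, put $K_t:=\overline{B_t}\setminus\Omega$. Let $u_t$ be the capacity potential of $K_t$ in $B_{2t}$, and let
\[
\varphi(t)=\varphi_F(t):=\capa_F(K_t,B_{2t})\in[0,1].
\]
The function $\varphi$ is upper semicontinuous, hence measurable. Indeed, if $v$ is admissible for $(K_t,B_{2t})$ and $\varepsilon>0$, then $v(tx/s)+\varepsilon$ is admissible for $(K_s,B_{2s})$ for all $s$ near $t$, since $\Omega^c$ is closed and $\{v+\varepsilon>1\}$ is open.

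Substituting $t=2^{-j}s$ on each interval $(2^{-j-1}\rho,2^{-j}\rho)$ gives, for $0\le r<\rho$,
\begin{align}\label{eq:avg}
\int_r^\rho\varphi(t)\frac{\dd t}{t}=\int_{\rho/2}^{\rho}\ \sum_{j\ge0,\ 2^{-j}s>r}\varphi(2^{-j}s)\,\frac{\dd s}{s}.
\end{align}
We can therefore pass between integrals and dyadic sums by choosing $s$, without comparing capacities at nearby radii.

\section{A sufficient condition for regularity}\label{sec:suff}

\begin{lemma}\label{lem:decay}
For $0<|x|<\rho$,
\[
1-u_\rho(x)\le\exp\Big(-c\int_{|x|}^\rho\varphi(t)\frac{\dd t}{t}\Big).
\]
\end{lemma}

\begin{proof}
Let $t>0$ and $z=\frac32te_1$. Since $u_t$ is an $F$-solution in $B_{t/4}(z)$, Lemma~\ref{lem:key} applies with $w=u_t$. It gives $u_t\ge a:=c\varphi(t)$ in $B_t$, and we may take $c\le1/2$. Thus, if $v$ is admissible for $(K_t,B_{2t})$, then $(v-a)/(1-a)$ is admissible for $(K_{t/2},B_t)$. Taking the infimum over $v$, we get $u_t\ge a+(1-a)u_{t/2}$, and so
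\begin{align}\label{eq:step}
1-u_t\le(1-c\varphi(t))(1-u_{t/2})\le e^{-c\varphi(t)}(1-u_{t/2})\quad\text{in $B_t$}.
\end{align}
For $s\in(\rho/2,\rho)$, restriction of admissible functions shows that $u_s\le u_\rho$ in $B_{2s}$. Applying \eqref{eq:step} at each radius $t=2^{-j}s>|x|$, we obtain
\[
1-u_\rho(x)\le1-u_s(x)\le\exp\Big(-c\sum_{j\ge0,\ 2^{-j}s>|x|}\varphi(2^{-j}s)\Big).
\]
By \eqref{eq:avg} and $\log2<1$, there is an $s$ for which this sum is at least $\int_{|x|}^\rho\varphi(t)\,\dd t/t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
Let $f\in C(\partial\Omega)$. We may assume $f(0)=0$. For $\rho>0$, put
\[
M:=\max_{\partial\Omega}|f|,\qquad \omega(\rho):=\max_{\partial\Omega\cap\overline{B_{2\rho}}}|f|.
\]
Extend $u_\rho$ by zero outside $B_{2\rho}$. By Lemma~\ref{lem:pot} and \eqref{eq:zero}, it is an $F$-subsolution in $\Omega$. The subsolution $-\omega(\rho)-M(1-u_\rho)$ is at most $-\omega(\rho)$ everywhere, and at most $-M$ outside $B_{2\rho}$. It therefore belongs to $\mathcal L_f$. For $x\in\Omega\cap B_\rho$, Lemma~\ref{lem:decay} now gives the first of the inequalities
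\begin{equation}\label{eq:mod}
\begin{split}
-\omega(\rho)-M\exp\Big(-c\int_{|x|}^\rho\varphi_F(t)\frac{\dd t}{t}\Big)&\le\underline H_f(x)\le\overline H_f(x)\\
&\le\omega(\rho)+M\exp\Big(-c\int_{|x|}^\rho\varphi_{\widetilde F}(t)\frac{\dd t}{t}\Big).
\end{split}
\end{equation}
The other two follow from \eqref{eq:dual} and the same argument for $\widetilde F$ and $-f$. By \eqref{eq:wiener}, both exponentials tend to $0$ as $x\to0$. Since $\omega(\rho)\to0$ as $\rho\to0$, the origin is regular.
\end{proof}

\begin{remark}
The estimate \eqref{eq:mod} is a modulus of continuity for both Perron solutions. The two-sided estimate in \cite[Section 4]{LL23} assumes $\overline H_f=\underline H_f$, which is not needed here.
\end{remark}

\section{A necessary condition for regularity}\label{sec:nec}

\begin{lemma}\label{lem:diff}
There is a constant $C_0=C_0(n,\lambda,\Lambda)$ such that, for every $t>0$,
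\[
\inf_{B_{t/4}}u_t\le C_0\varphi(t)\qquad\text{and}\qquad u_t\le u_{t/2}+C_0\varphi(t)\quad\text{in $B_{t/4}$}.
\]
\end{lemma}

\begin{proof}
The first inequality is Lemma~\ref{lem:key} with $z=0$ and the constant function $w=\inf_{B_{t/4}}u_t$.

For the second, let $0<\delta<t/2$ and consider
\[
w:=(u_t-u_{t/2}^\delta)^+\quad\text{in $B_{t/2}$}.
\]
In a neighborhood of $K_{t/2}\supset B_{t/2}\setminus\Omega$ we have $u_{t/2}^\delta=1\ge u_t$, so $w$ vanishes there. In $B_{t/2}\cap\Omega$, the function $u_t$ is an $F$-solution and $u_{t/2}^\delta$ is a continuous $F$-supersolution. Hence $w$ is continuous, and by Theorem~\ref{thm:int}(ii) and \eqref{eq:zero} it is a $\Pu^+$-subsolution in all of $B_{t/2}$. Since $w\le u_t$, Lemma~\ref{lem:key} gives $w(z)\le C_0\varphi(t)$ for every $z\in B_{t/4}$. Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
As $F$ and $\widetilde F$ have the same regular points, it is enough to show that the origin is irregular when $\int_0^1\varphi_F(t)\,\dd t/t<\infty$. Apply \eqref{eq:avg} with $r=0$ and $\rho$ small. We find $s>0$ such that the radii $t_j:=2^{-j}s$ satisfy $C_0\sum_{j\ge0}\varphi(t_j)<1/2$. For every $k\ge0$, Lemma~\ref{lem:diff} gives
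\[
\inf_{B_{t_k/4}}u_s\le\inf_{B_{t_k/4}}u_{t_k}+C_0\sum_{j=0}^{k-1}\varphi(t_j)\le C_0\sum_{j=0}^{k}\varphi(t_j)<\frac12.
\]
So there are points $x_k\in B_{t_k/4}$ with $u_s(x_k)<1/2$. They tend to $0$, and they lie in $\Omega$ because $u_s=1$ on $K_s$.

Let $f(x):=-|x|^2$, which is an $F$-supersolution in $\R^n$. For $v$ admissible for $(K_s,B_{2s})$, define
\[
V:=\left\{\begin{array}{ll}
\min\{f,\,s^2(v-1)\} & \text{in $B_{2s}$},\\
f & \text{in $\R^n\setminus\overline{B_s}$}.
\end{array}\right.
\]
The two expressions agree where both apply, since $s^2(v-1)\ge-s^2\geq f$ there. Thus $V$ is an $F$-supersolution in $\R^n$. As $v\ge1$ on $K_s$, we have $V=f$ on $\Omega^c$. Lower semicontinuity then gives $V|_\Omega\in\mathcal U_f$. Taking the infimum over $v$, we conclude that
\[
\overline H_f(x_k)\le s^2(u_s(x_k)-1)<-\frac{s^2}{2}\quad\text{for all $k$}.
\]
Since $f(0)=0$, the origin is irregular.
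\end{proof}

For concave operators, the two integrals in \eqref{eq:wiener} reduce to one.

\begin{corollary}
If $F$ is concave, then $x_0$ is regular if and only if the integral in \eqref{eq:wiener} diverges for $G=F$.
\end{corollary}

\begin{proof}
Concavity gives $F(M)+F(-M)\le2F(0)=0$, that is, $F\le\widetilde F$. Every $\widetilde F$-supersolution is therefore an $F$-supersolution, and $\capa_F\le\capa_{\widetilde F}$. Apply Theorems~\ref{thm:suff} and~\ref{thm:nec}.
\end{proof}

\end{document}
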